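\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Algebras preserving invariant functions]
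{Algebras preserving invariant functions and rational Galois orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a connected linear algebraic group $V$. We prove that the difference operators which preserve $G$-invariant functions on $V$ are exactly the noncommutative polynomials in generators of rational Galois orders. When $V$ is a vector space, we determine all sets of shifts for which such operators are themselves rational generators, and all groups of shifts for which they form a rational Galois order. This answers a question of Mazorchuk and Vishnyakova, who treated shifts of a single coordinate for products of symmetric groups. Among complex reflection groups, the analogue of their theorem for single orbits of shifts holds precisely for Coxeter groups. The standard Galois order is rational for every finitely generated group of shifts precisely when the Fitting subgroup of $G$ contains no reflection.
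\end{abstract}

\maketitle

\section{Introduction}

Gelfand-Zeitlin modules are usually studied by realizing the acting algebra as an algebra of difference operators invariant under a finite group $G$, see \cite{FO}. These operators have poles. In the main examples they nevertheless send invariant polynomials to invariant polynomials, see \cite{EMV}. Hartwig \cite{Har} introduced the {\em standard Galois order}, which consists of all operators with this property. For a complex reflection group he showed that it contains the {\em rational Galois orders}, whose generators have only poles of bounded order along the mirrors of $G$. An explicit representation theory of the latter algebras is developed in \cite{FGRZ}.

Mazorchuk and Vishnyakova \cite{MV} constructed Harish-Chandra modules over any algebra that preserves the space $\fO^G$ of invariant germs, where $G$ is an arbitrary finite group acting on a group $V$. They also proved a converse to Hartwig's result in one case, see \cite[Theorem~20 and Corollary~21]{MV}. If $G$ is a product of symmetric groups and every shift moves only one coordinate, then an operator preserving $\fO^G$ is a generator of a rational Galois order. They asked for an analogue, or a counterexample, for other reflection groups.

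In this paper we prove a converse with no restriction on the finite group or on the shifts, and we determine exactly when its stronger forms hold. Write $\cU(\gimel)$ for the algebra of operators preserving $\fO^G$ with shifts in a subgroup $\gimel\subset V$, and $\cR(\gimel)$ for the algebra generated by the rational generators with shifts in $\gimel$.

\begin{itemize}
\item For every finite group acting on a connected linear algebraic group, $\cU(V)=\cR(V)$. Thus every finitely generated algebra preserving $\fO^G$ lies in a rational Galois order. For a local reflection group, sums of products of two generators suffice (Theorem~\ref{thm structure}).
\item For every finite linear group we find all sets of shifts for which the theorem and the corollary of \cite{MV} remain true (Theorem~\ref{thm support}). A complex reflection group has this property for all single orbits if and only if it is a Coxeter group (Theorem~\ref{thm coxeter}).
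\item For every finite linear group and every $\gimel$ we give a necessary and sufficient condition for $\cU(\gimel)=\cR(\gimel)$ (Theorem~\ref{thm shifts}). For a complex reflection group we find the least integer $q$ such that $\cU(\gimel)\subset\cR(\frac1q\gimel)$ for all $\gimel$ (Theorem~\ref{thm fitting}).
\end{itemize}

These results hold for both rational and meromorphic coefficients. The first one fails for some compact complex tori (Example~\ref{ex elliptic}), so the restriction to linear algebraic groups cannot be dropped. For groups $V$ other than vector spaces we do not give criteria for prescribed shifts.

Several ingredients come from earlier work. The passage to a larger algebra containing $G$, and its localization at point stabilizers, follow Webster's theory of flag orders \cite{Web}. Lemma~\ref{lem poles} is a version of the residue conditions of Ginzburg, Kapranov and Vasserot \cite{GKV}. For affine Weyl groups, generation by divided differences (Proposition~\ref{prop generation}) goes back to Kostant and Kumar \cite{KK}. For Weyl groups acting on lattices, the sufficiency in Theorem~\ref{thm shifts} can be deduced from their work. A related result of Weekes \cite{Wee} says that the Iwahori version of the Coulomb branch algebra of a quiver is generated by its abelian part and a finite nil-Hecke algebra. The groups $G\ltimes\gimel$ considered here need not be discrete or generated by reflections, and we use no Bruhat order.

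Section~\ref{s2} fixes the setup. Section~\ref{s3} describes the operators that preserve all holomorphic germs, and Section~\ref{s4} proves the equality $\cU(V)=\cR(V)$. Sections~\ref{s5} and~\ref{s6} treat prescribed sets and prescribed groups of shifts. Section~\ref{s7} transfers the results to the complex-analytic category.

\section{Preliminaries}\label{s2}

\subsection{Skew-group ring}

Let $V$ be a connected linear algebraic group over $\C$ with identity $o$, and let $G$ be a finite group of automorphisms of $V$. The symbol $\gimel$ always denotes a $G$-invariant subgroup of $V$, not necessarily closed. Put $\Lambda=\C[V]$, $L=\C(V)$ and $\Gamma=\Lambda^G$, and write $\Lambda_x$ for the local ring at $x\in V$. A product of subspaces of a ring means the span of the products of their elements.

Let $\phi_\xi$ be the left translation by $\xi\in V$. The group $W(\gimel)=G\ltimes\gimel$ consists of the transformations $\phi_\xi g$ of $V$, where $\xi\in\gimel$ and $g\in G$. It acts on functions by $w(f)=f\circ w^{-1}$. We put $W=W(V)$. The stabilizer of a point $x$ is the finite group $W_x=\phi_xG\phi_x^{-1}$.

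The skew-group ring $L*W$ consists of finite sums $Y=\sum f_ww$ with $f_w\in L$. By Dedekind's theorem it acts faithfully on $L$, and $Y$ is determined by its restriction to $\Lambda$. The {\em support} of $Y$ is the set of $w$ with $f_w\ne0$, and a {\em pole} of $Y$ is a pole of some $f_w$. We use the subrings
$$
\cS(\gimel)=L*\gimel,\qquad \cT(\gimel)=\Lambda*W(\gimel).
$$
The support of $X=\sum f_\xi\phi_\xi\in\cS(V)$ is regarded as a subset of $V$. The group $G$ acts on $\cS(V)$ by conjugation.

For $C\subset G$ a subgroup, put $e_C=|C|^{-1}\sum_{g\in C}g$, and let $e=e_G$. The coefficient of $Xe$ at $w$ is $|G|^{-1}f_{w(o)}$. Hence $X\mapsto Xe$ is injective on $\cS(V)$, and it is multiplicative on $\cS(V)^G$. For $Y\in L*W$ we have $eYe=\overline Ye$, where $Y\mapsto \overline Y\in\cS(V)^G$ is the linear map given by
\begin{equation}\label{eq bar}
\overline{fw}=\frac1{|G|}\sum_{g\in G}g(f)\,\phi_{gw(o)} .
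\end{equation}

Let $\cO_x$ be the ring of holomorphic germs at $x$, with maximal ideal $\fm_x$, and put $\fO=\bigoplus_{x\in V}\cO_x$. The element $fw$ sends a meromorphic germ at $x$ to a meromorphic germ at $w(x)$. The algebras studied in \cite{MV} are the subalgebras of
$$
\cU(\gimel)=\{X\in\cS(\gimel)\mid X(\fO^G)\subset\fO^G\}.
$$
If $X\in\cU(\gimel)$ and $g\in G$, then $(1-g)Xe$ annihilates $\fO$ and hence $\Lambda$. Therefore $gXg^{-1}e=Xe$, which shows that $\cU(\gimel)\subset\cS(\gimel)^G$.

\subsection{Mirrors}

For a subgroup $K\subset W$ and a prime divisor $H\subset V$, let $K_H$ be the pointwise stabilizer of $H$ in $K$. If $K_H\neq1$, we call $H$ a {\em mirror} of $K$, and the non-trivial elements of $K_H$ are called {\em reflections}. We write $m_H=|G_H|$.

The finite group $K_H$ acts faithfully on the conormal line of $H$, so it is cyclic. By averaging we find an eigenfunction $\beta\in\Lambda$ of $K_H$ that vanishes to first order along $H$. Its character is faithful. Consequently, the order along $H$ of a $K_H$-invariant function is divisible by $|K_H|$. Moreover, the powers $\beta^k$ with $0\le k<|K_H|$ form a basis of the local ring of $H$ over its invariants.

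\subsection{Rational Galois orders}

Let $\fD\subset L$ consist of the functions whose only poles are poles of order at most $m_H-1$ along the mirrors $H$ of $G$.

\begin{definition}\label{def rational}
A {\em rational generator} is an element of $\cS(V)^G$ with all coefficients in $\fD$. A {\em rational Galois order} is an algebra generated by $\Gamma$ and finitely many rational generators. We denote by $\cR(\gimel)$ the algebra generated by all rational generators in $\cS(\gimel)$.
\end{definition}

If $V$ is a vector space, then $\fD=\delta^{-1}\Lambda$, where $\delta=\prod_H\alpha_H^{m_H-1}$ and $\alpha_H$ is a linear equation of $H$. For a complex reflection group, \cite[Definition~4.3]{Har}, as recalled in \cite[Definition~15]{MV}, requires $d_\chi X$ to have no poles for one of the basic relative invariants $d_\chi$. Each $d_\chi$ divides $\delta$, and $\delta$ is one of them. So Definition~\ref{def rational} agrees with the usual one in that case.

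By \eqref{eq bar}, the rational generators in $\cS(\gimel)$ are exactly the elements $\overline Y$ with $Y\in\fD\cT(\gimel)$. If $X$ is one of them and $F\in\fO^G$, then $X(F)$ is invariant and has a pole of order less than $m_H$ along each $H$. It therefore has no poles. Thus $\cR(\gimel)\subset\cU(\gimel)$, cf. \cite[Theorem~4.2]{Har} and \cite[Lemma~16]{MV}.

\begin{example}\label{ex rank one}
Let $V=\C$ and $G=\{\pm1\}$. The operator
$$
X=\frac1{2x-1}(1-\phi_1)-\frac1{2x+1}(1-\phi_{-1})
$$
belongs to $\cU(\Z)$. It does not belong to $\cR(\Z)$, whose elements have poles only at integers. However,
$$
X=(\phi_{1/2}+\phi_{-1/2})\circ\frac1{2x}(\phi_{-1/2}-\phi_{1/2})
$$
is a product of two rational generators with shifts in $\frac12\Z$.
\end{example}

\section{Operators preserving the vector space $\fO$}\label{s3}

\subsection{Germs and poles}

For $Y=\sum f_ww\in L*W$ and $x,y\in V$, put $Y_{x,y}=\sum_{w(y)=x}f_ww$.

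\begin{lemma}\label{lem germs}
Fix $x\in V$. Then $Y(\Lambda)\subset\Lambda_x$ if and only if $Y_{x,y}(\cO_y)\subset\cO_x$ for all $y\in V$.
\end{lemma}

\begin{proof}
Since $Y=\sum_yY_{x,y}$ and $L\cap\cO_x=\Lambda_x$, the condition is sufficient. Conversely, let $d\in\Lambda$ be a common denominator of the $f_w$, and let $F\in\cO_y$. Given $n$, choose $F'\in\Lambda$ congruent to $F$ modulo $\fm_y^n$ and vanishing to order at least $n$ at all points $w^{-1}(x)\ne y$ with $f_w\ne0$. Then
$$
dY_{x,y}(F)\in dY(F')+\fm_x^n\subset d\cO_x+\fm_x^n .
$$
By Krull's intersection theorem, $dY_{x,y}(F)\in d\cO_x$.
\end{proof}

Following \cite{Web}, put
$$
\cF(\gimel)=\{Y\in L*W(\gimel)\mid Y(\Lambda)\subset\Lambda\}.
$$
By Lemma~\ref{lem germs}, this is also the set of elements of $L*W(\gimel)$ that preserve $\fO$. Since $e\fO=\fO^G$, we obtain
\begin{equation}\label{eq spherical}
\cU(\gimel)e=e\cF(\gimel)e .
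\end{equation}
In particular, $\cU(\gimel)$ coincides with Hartwig's standard Galois order, which is the set of $X\in\cS(\gimel)^G$ with $X(\Gamma)\subset\Gamma$.

\begin{lemma}\label{lem poles}
Let $K\subset W$ be a subgroup, $Y=\sum_{w\in K}f_ww$, and $H$ a prime divisor. Let $r$ generate $K_H$, put $m=|K_H|$, and choose $\beta\in\Lambda$ of order one along $H$ with $r(\beta)=\zeta\beta$. Then no function in $Y(\Lambda)$ has a pole along $H$ if and only if none of the functions
\begin{equation}\label{eq residue}
\beta^k\sum_{j=0}^{m-1}\zeta^{jk}f_{r^jw},\qquad w\in K,\quad 0\le k<m,
\end{equation}
has a pole along $H$. In this case each $f_w$ has a pole of order at most $m-1$ along $H$.
\end{lemma}

\begin{proof}
The operator $\sum_jf_{r^jw}r^j$ is linear over $K_H$-invariants and sends $\beta^k$ to \eqref{eq residue}. This proves sufficiency.

For necessity, choose $x\in H$ on no other polar divisor of $Y$. We may also require that, for $w,w'$ in the support of $Y$, the element $w'w^{-1}$ fixes $x$ only if it lies in $K_H$. Then $Y(\Lambda)\subset\Lambda_x$, and for $w$ in the support we have $Y_{x,w^{-1}(x)}=\sum_jf_{r^jw}r^jw$. Apply this operator to $w^{-1}(\beta^k)$ and use Lemma~\ref{lem germs}. The last claim follows because the matrix $(\zeta^{jk})$ is invertible.
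\end{proof}

\begin{corollary}\label{cor poles}
Let $X=\sum f_\xi\phi_\xi\in\cU(\gimel)$ and assume that $f_\xi$ has a pole along $H$. Then some element of $W(\gimel)_H$ sends $\xi$ to a different point of the support of $X$. The order of the pole is less than $|W(\gimel)_H|$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem poles} to $Xe$ with $K=W(\gimel)$. If there is no such element, then \eqref{eq residue} with $k=0$ and $w=\phi_\xi$ is a non-zero multiple of $f_\xi$, a contradiction.
\end{proof}

\subsection{Divided difference operators}

The next lemma is classical for Weyl groups, see \cite{KK}. For complex reflection groups compare \cite{Web,Jau}. We include a proof for the form that we need.

\begin{lemma}\label{lem local}
Let $N\subset W_x$ be generated by a set $\Theta$ of reflections with mirrors passing through $x$. For $s\in\Theta$ let $\alpha_s\in\Lambda_x$ be a local equation of its mirror. Then $\Lambda_x$ is free over $\Lambda_x^N$, and $\End_{\Lambda_x^N}(\Lambda_x)$ is generated by $\Lambda_x$ and the operators $\partial_s=\alpha_s^{-1}(1-s)$, $s\in\Theta$.
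\end{lemma}

\begin{proof}
Choose local parameters at $x$ spanning an $N$-invariant subspace. They generate a polynomial ring $P\subset\Lambda_x$ on which $N$ acts faithfully as a linear reflection group. Changing $\alpha_s$ by a unit, we may take it to be a linear form in $P$ that is an eigenvector of $s$.

By the Chevalley-Shephard-Todd theorem, $P$ is free over $P^N$ of rank $|N|$. By Nakayama's lemma a basis generates $\Lambda_x$ over $\Lambda_x^N$. Since $[L:L^N]=|N|$, it is again a basis. So it suffices to prove that the graded algebra $D$ generated by $P$ and the $\partial_s$ equals $\End_{P^N}(P)$.

Let $A=P/P^N_+P$ be the coinvariant algebra. The $\partial_s$ lower degrees, so any non-zero $D$-submodule of $A$ contains a non-zero element killed by all of them. This element is $N$-invariant, hence constant. Thus $A$ is a simple $D$-module. By Burnside's theorem $D$ surjects onto
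$$
\End_\C(A)=\End_{P^N}(P)/P^N_+\End_{P^N}(P).
$$
The graded Nakayama lemma finishes the proof.
\end{proof}

Let $\Lambda(H)$ be the module of functions with at most a simple pole along $H$ and no other poles. If $s\in W_H$, then $\Lambda(H)(1-s)\subset\cF(V)$. Denote by $\cB(\gimel)$ the algebra generated by $\cT(\gimel)$ and the spaces $\Lambda(H)(1-s)$, where $H$ runs over the mirrors of $G$ passing through $o$ and $s\in G_H$.

\begin{proposition}\label{prop generation}
Let $\mathcal C$ be the set of $\gimel$-translates of the mirrors of $G$ passing through $o$. Then $\cB(\gimel)$ consists of those elements of $\cF(\gimel)$ whose poles all belong to $\mathcal C$. In particular, $\cB(V)=\cF(V)$.
\end{proposition}

\begin{proof}
The set $\mathcal C$ is $W(\gimel)$-invariant. Hence the elements described form an algebra, and this algebra contains $\cB(\gimel)$. Conversely, let $Y$ be such an element. The functions $f\in\Lambda$ with $fY\in\cB(\gimel)$ form an ideal. We show that an arbitrary point $x$ is not a zero of this ideal.

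Put $K=W(\gimel)_x$. Each non-zero $Y_{x,y}$ has the form $Zw$ with $w\in W(\gimel)$ and $Z\in L*K$. By Lemma~\ref{lem germs}, $Z$ preserves $\Lambda_x$. Let $\Sigma$ be the set of functions in $\Lambda^K$ that do not vanish at $x$. It is central in $L*K$, and $\Sigma^{-1}\Lambda=\Lambda_x$. It suffices to show that $Z$ belongs to the algebra
$$
B=\Sigma^{-1}\big(\cB(\gimel)\cap L*K\big).
$$

Suppose that $H=\phi_\xi(H_0)\in\mathcal C$ passes through $x$, where $\xi\in\gimel$ and $o\in H_0$. Since $W_o=G$, we have $W_H=\phi_\xi G_{H_0}\phi_\xi^{-1}\subset K$. By conjugation, $\Lambda(H)(1-s)\subset B$ for all $s\in W_H$. Let $N\subset K$ be generated by all these groups $W_H$. Lemma~\ref{lem local} gives $\End_{\Lambda_x^N}(\Lambda_x)\subset B$.

Write $Z=\sum_iZ_ik_i$, where $Z_i\in L*N$ and the $k_i$ represent the cosets in $N\backslash K$. Let $H$ be a prime divisor through $x$. If $H\notin\mathcal C$, then $Z_i$ has no pole along $H$. If $H\in\mathcal C$, then $K_H\subset N$, so each condition \eqref{eq residue} for $Z$ involves only one summand $Z_ik_i$. In both cases $Z_i(\Lambda)$ has no poles along $H$. Therefore $Z_i$ preserves $\Lambda_x$. It follows that $Z_i\in B$, and hence $Z\in B$.

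Finally, let $\gimel=V$. By Lemma~\ref{lem poles}, any pole of an element of $\cF(V)$ is a mirror $H$ of $W$. For $x\in H$, the divisor $\phi_x^{-1}(H)$ is a mirror of $G$ through $o$. So $H\in\mathcal C$.
\end{proof}

\section{Structure theorem for the standard Galois order}\label{s4}

\subsection{Products of rational generators}

Let $\cE(\gimel)$ be the algebra generated by $\cT(\gimel)$ and $e\fD$.

\begin{lemma}\label{lem products}
We have $\cR(\gimel)e=e\cE(\gimel)e$.
\end{lemma}

\begin{proof}
Write $\cT=\cT(\gimel)$. The rational generators correspond to $e\fD\cT e$, so $\cR(\gimel)e=\sum_{k\ge1}(e\fD\cT)^ke$. On the other hand, $e\cE(\gimel)e=\sum_{k\ge0}e\cT(e\fD\cT)^ke$. These two sums agree because $1\in\cT$ and $1\in\fD$.
\end{proof}

The following argument is a standard one in the Galois theory of rings.

\begin{lemma}\label{lem cutoff}
Let $z\in V$ and $C=G_z$. There is $f\in\Lambda$ with $f(z)\ne0$ and $f\Lambda e_C\fD\subset\Lambda e\fD$. If $V=V_1\oplus V_2$ is a direct sum of linear representations of $G$ and $z\in V_1$, then one can take $f\in\C[V_1]$.
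\end{lemma}

\begin{proof}
For each $g\in G\setminus C$ choose $b_g\in\Lambda^C$ with $b_g(z)\ne b_g(g^{-1}z)$. In the second situation take $b_g\in\C[V_1]^C$. The map $Z\mapsto Zb_g-g(b_g)Z$ preserves $\Lambda e\fD$ and multiplies the coefficient at $h\in G$ by $h(b_g)-g(b_g)$. The composition of all these maps kills the coefficients outside $C$. It multiplies the remaining ones by $f=\prod_{g\notin C}(b_g-g(b_g))$. Hence it sends $aeb$ to a non-zero multiple of $fae_Cb$, for $a\in\Lambda$ and $b\in\fD$.
\end{proof}

Let $H$ be a mirror of $G$, let $\beta\in\Lambda$ be an eigenfunction of $G_H$ of order one along $H$, and let $s\in G_H$ with $s(\beta)=\zeta\beta$. The elements $\beta^ke_{G_H}\beta^{-k}$, $0\le k<m_H$, are the projectors onto the eigenspaces of $G_H$. Therefore
\begin{equation}\label{eq demazure}
\beta^{-1}(1-s)=\sum_{k=1}^{m_H-1}(1-\zeta^k)\,\beta^{k-1}e_{G_H}\beta^{-k}.
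\end{equation}

\subsection{The structure theorem}

As in \cite{MV}, we say that $G$ is a {\em local reflection group} if it acts as a reflection group near $o$, that is, on the tangent space at $o$.

\begin{theorem}[Structure Theorem]\label{thm structure}
Let $G$ be a finite group of automorphisms of a connected linear algebraic group $V$.
\begin{enumerate}[$($a$)$]
\item We have $\cU(V)=\cR(V)$. Hence every subalgebra of $\cS(V)$ that preserves $\fO^G$ and is finitely generated over $\Gamma$ is contained in a rational Galois order.
\item If $G$ is a local reflection group, then every element of $\cU(V)$ is a finite sum $\sum_iX_iX_i'$, where the $X_i\in\cS(V)^G$ have no poles and the $X'_i$ are rational generators.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq spherical}, Proposition~\ref{prop generation} and Lemma~\ref{lem products}, it is enough to prove that $\cB(V)\subset\cE(V)$. Let $H$ be a mirror of $G$ through $o$, and let $1\ne s\in G_H$. Consider the ideal
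$$
\mathfrak a=\{f\in\Lambda\mid f\Lambda(H)(1-s)\subset\cE(V)\}.
$$
It contains the ideal of $H$. The divisor $H$ is the identity component of the subgroup $V^s$. Translations by elements of $H$ preserve $H$ and commute with $s$, so they preserve $\mathfrak a$. Thus the zero set of $\mathfrak a$ is either $H$ or empty.

Choose $z\in H$ with $G_z=G_H$, and take $f$ from Lemma~\ref{lem cutoff}. Take $\beta$ as in \eqref{eq demazure}. There is $u\in\Lambda^{G_H}$, not identically zero on $H$, with $u\beta^{-k}\in\fD$ for all $0<k<m_H$. Indeed, take the $G_H$-norm of a function that vanishes to high order on the other components of the zero set of $\beta$, but not on $H$.

By \eqref{eq demazure} we have $fu\beta^{-1}(1-s)\in\Lambda e\fD$. Since $\beta\Lambda(H)\subset\Lambda$, it follows that $fu\in\mathfrak a$. This function is not identically zero on $H$, so $\mathfrak a=\Lambda$.

(b) By Lemma~\ref{lem local}, $\Lambda_o$ is free over $\Lambda_o^G$. The trace form of $L/L^G$ is non-degenerate. So every $\Lambda_o^G$-linear endomorphism $Z$ of $\Lambda_o$ is a sum of operators $aeb$, where $a\in\Lambda_o$, $b\in L$ and $e(b\Lambda_o)\subset\Lambda_o$. By Lemma~\ref{lem poles} with $K=G$, the pole of $b$ along any prime divisor $H$ through $o$ has order at most $m_H-1$. Hence $\gamma Z\in\Lambda e\fD$ for some $\gamma\in\Gamma$ with $\gamma(o)\ne0$.

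Now let $Y\in\cF(V)$ and $x\in V$. Each $Y_{x,y}$ equals $\phi_xZ\phi_y^{-1}$, where $Z\in L*G$ preserves $\Lambda_o$. Thus $fY\in\cT(V)e\fD\cT(V)$ for some $f\in\Lambda$ with $f(x)\ne0$. As $x$ is arbitrary, $Y\in\cT(V)e\fD\cT(V)$. Therefore
$$
\cU(V)e=e\cF(V)e\subset\big(e\cT(V)e\big)\big(e\fD\cT(V)e\big),
$$
as required.
\end{proof}

\section{Characterization of rational generators}\label{s5}

In this section and the next, $V$ is a vector space and $G\subset GL(V)$ is an arbitrary finite group. For a reflection $s\in G$ put $\ell_s=(1-s)V$.

The reflections of $W$ are the elements $r=\phi_\eta s$, where $s\in G$ is a reflection and $\eta\in\ell_s$. The mirror of $r$ is the affine hyperplane $\{x\mid (1-s)x=\eta\}$. It is a mirror of $G$ if $\eta=0$, and it misses the origin otherwise. We choose an affine linear equation $\beta$ of this hyperplane and put $\partial_r=\beta^{-1}(1-r)\in\cF(V)$.

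\subsection{Arbitrary sets of shifts}

\begin{theorem}\label{thm support}
For a $G$-invariant subset $\Xi\subset V$ the following are equivalent.
\begin{enumerate}[$($a$)$]
\item Every element of $\cU(V)$ supported in $\Xi$ is a rational generator.
\item Every algebra generated by $\Gamma$ and finitely many elements of $\cU(V)$ supported in $\Xi$ is a rational Galois order.
\item If $s\in G$ is a reflection and $\xi,\xi'\in\Xi$ are distinct points with $\xi'-\xi\in\ell_s$, then $\xi'=s\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (c), and let $X\in\cU(V)$ be supported in $\Xi$ and have a pole along $H$. By Corollary~\ref{cor poles}, some reflection $\phi_\eta s$ with mirror $H$ sends a point $\xi\in\Xi$ to a different point $\xi'=s\xi+\eta$ of $\Xi$. Since $\xi'-\xi\in\ell_s$, we get $\eta=0$. Thus $H$ is a mirror of $G$ and $W_H=G_H$, so the pole has order less than $m_H$. This proves (a).

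Assume now that (c) fails for $s,\xi,\xi'$. We construct an algebra that violates (b).

{\it Step 1: the operator.} Put $\eta=\xi'-s\xi\in\ell_s\setminus\{0\}$ and $r=\phi_\eta s$, so that $r(\xi)=\xi'$. The mirror $H$ of $r$ contains neither $0$ nor $\xi$. Hence neither $H$ nor $H-\xi$ lies in a proper linear subspace. We can thus choose $x\in H$ such that both $x$ and $y=x-\xi$ have trivial stabilizer in $G$. Put $\Omega=Gx\cup Gy$.

For $z\in V$, let $\cJ_z\subset\fm_z$ be the ideal generated by the germs $\phi_z(\gamma)$, where $\gamma\in\Gamma$ and $\gamma(0)=0$. These are the ideals used in \cite[Section~3]{MV}. Each $\cJ_z$ contains a power of $\fm_z$, and $w(\cJ_z)=\cJ_{w(z)}$ for all $w\in W$. The generators of $\cJ_x$ are $r$-invariant, so $\partial_r(\cJ_x)\subset\cJ_x$.

Choose $a\in\Lambda$ with $a(x)=1$ and with germ in $\cJ_z$ at each $z\in\Omega\setminus\{x\}$. Put $Y=a\partial_r\phi_\xi$ and $X=\overline Y$. Then $X\in\cU(V)$, and $X$ is supported in $G\xi\cup G\xi'\subset\Xi$. For $F\in\fO^G$ we have $X(F)=eY(F)$ and
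\begin{equation}\label{eq germs of Y}
Y(F)_x=a\,\partial_r(\phi_\xi F_y),\qquad Y(F)_z\in\cJ_z\quad\text{for } z\in\Omega\setminus\{x\}.
\end{equation}
Let $\mathcal A$ be the algebra generated by $\Gamma$ and $X$. Define
\begin{align*}
N_1&=\{F\in\fO^G\mid F_z\in\fm_z\text{ for all }z\in\Omega\},\\
N_2&=\{F\in\fO^G\mid F_z\in\cJ_z\text{ for all }z\in\Omega\}.
\end{align*}
Then $N_2\subset N_1$, and $\mathcal A$ preserves $N_2$ by \eqref{eq germs of Y}.

{\it Step 2: every rational generator $X'\in\mathcal A$ preserves $N_1$.} Write $F\in N_1$ as $F'+F''$, where $F'$ is supported in $\Omega$ and $F''$ is supported outside $\Omega$. Then $F''\in N_2$, so $X'(F'')\in N_1$. Every germ of $F'$ vanishes at its base point. No mirror of $G$ meets $\Omega$, so the coefficients of $X'$ are regular on $\Omega$. Hence $X'(F')\in N_1$.

{\it Step 3: $X$ does not preserve $N_1$.} Let $F\in N_1$ be supported in $Gy$, with $F_y=\phi_{-\xi}(\beta)$. Write $r(\beta)=\zeta\beta$, where $\zeta\ne1$. By \eqref{eq germs of Y}, the germ $X(F)_x$ takes the value $(1-\zeta)/|G|\ne0$ at $x$.

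By Steps 2 and 3, $\mathcal A$ is not generated by rational generators.
\end{proof}

\begin{example}\label{ex axes}
Let $\Xi$ be the union of the coordinate axes in $\C^n$. Suppose that every reflection $s\in G$ has the form $\varepsilon_i\mapsto\zeta\varepsilon_j$, $\varepsilon_j\mapsto\zeta^{-1}\varepsilon_i$ with $i\ne j$. Two distinct points of $\Xi$ that differ by an element of $\ell_s$ must be $c\varepsilon_i$ and $c\zeta\varepsilon_j$ for some $c$. So (c) holds. For products of symmetric groups this is \cite[Theorem~20 and Corollary~21]{MV}.

If $G$ contains a diagonal reflection, then (c) fails. Thus, for $G=G(m,p,n)$, the statements of \cite{MV} hold if and only if $p=m$. In particular, they hold in type $D$ and fail in type $B$.
\end{example}

\subsection{Single orbits}

The basic operators in \cite{MV} have the form $\sum_{g\in G}g(f)\phi_{g\xi}$, so they are supported in one orbit. The next theorem tells when such operators are automatically rational generators.

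\begin{theorem}\label{thm coxeter}
Let $G\subset GL(V)$ be a complex reflection group. The conditions of Theorem~\ref{thm support} hold for every $G$-orbit $\Xi$ if and only if $G$ is the complexification of a real reflection group.
\end{theorem}

\begin{proof}
If $G$ is real, it preserves a non-degenerate symmetric bilinear form. For a reflection $s$, the decomposition $V=V^s\oplus\ell_s$ is orthogonal and $s=-1$ on $\ell_s$. Suppose that $\xi$ and $\xi'$ lie in one orbit and differ by an element of $\ell_s$. They have the same square and the same component in $V^s$. So their components in $\ell_s$ agree up to sign, which proves (c).

Conversely, assume (c) for all orbits. By passing to the irreducible factors we may assume that $G$ is non-trivial and irreducible. Let $n=\dim V$. Applying (c) to $0\ne\xi\in\ell_s$ and $\xi'=s^{-1}\xi$, we see that every reflection has order two. We claim that
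$$
\dim V^{sg}=\dim V^g\pm1
$$
for every $g\in G$ and every reflection $s\in G$. An invariant Hermitian form shows that $V^g\subset V^s$ if and only if $\ell_s\subset(1-g)V$.

Suppose first that $\ell_s\not\subset(1-g)V$. Then $gv=sv$ forces $gv-v=sv-v=0$. So $V^{sg}=V^g\cap V^s$, which has codimension one in $V^g$.

Suppose next that $\ell_s\subset(1-g)V$. Then $V^g=V^{sg}\cap V^s$. There is $\xi$ with $0\ne g\xi-\xi\in\ell_s$, and (c) gives $g\xi=s\xi$. So $\xi\in V^{sg}\setminus V^g$, and $V^g$ has codimension one in $V^{sg}$. This proves the claim.

By induction on the number of reflection factors, $\det g=(-1)^{n-\dim V^g}$ for all $g\in G$. Let $d_i$ be the degrees of the basic invariants of $G$. Let $n_i$ be the coexponents, that is, the degrees of the coefficients in a homogeneous basis of the module of invariant polynomial vector fields. We use the identities
$$
\sum_{g\in G}t^{\dim V^g}=\prod_{i=1}^n(t+d_i-1),\qquad
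\sum_{g\in G}\det(g)\,t^{\dim V^g}=\prod_{i=1}^n(t-n_i),
$$
see \cite{ST,Sol} for the first and \cite{OS} for the second. Replacing $t$ by $-t$ in the first one, we find that the numbers $d_i-1$ and $n_i$ coincide as multisets. Since $V^G=0$, the Euler vector field shows that some $n_i$ equals $1$. Hence $G$ has a non-zero invariant quadratic form. An irreducible representation of a finite group with this property is real.
\end{proof}

\section{Rational Galois orders with a prescribed group of shifts}\label{s6}

\subsection{The criterion}

Let $V_1$ be the complex span of $\gimel$, and let $V_2$ be a $G$-invariant complement. Denote by $G_0$ the pointwise stabilizer of $V_1$ in $G$, and put $e_0=e_{G_0}$.

We call a mirror $H$ of $G$ {\em active} if it does not contain $V_1$. In this case $H=(H\cap V_1)\oplus V_2$, we have $\alpha_H\in\C[V_1]$, and $G_H$ acts trivially on $V_2$. If $H$ is not active, then $G_H\subset G_0$ and $\alpha_H\in\C[V_2]$. For an active mirror, let $C_H\supset G_0G_H$ be the pointwise stabilizer of $H\cap V_1$ in $G$. We consider two conditions.

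\begin{enumerate}[(C1)]
\item $\gimel\cap\ell_s=(1-s)\gimel$ for every reflection $s\in G$.
\item $C_H=G_0G_H$ for every active mirror $H$.
\end{enumerate}

A mirror of $W$ is a $\gimel$-translate of a mirror of $G$ if and only if it meets $\gimel$. So (C1) says that every mirror of $W(\gimel)$ is such a translate.

Condition (C2) is automatic if $\gimel$ spans $V$. It is also automatic if $G$ is a complex reflection group, because then $G$ is the product of $G_0$ and a subgroup acting trivially on $V_2$. It does not follow from (C1): take $G$ generated by $\mathrm{diag}(\sqrt{-1},-1)$ and $\gimel=\C\times\{0\}$.

\begin{lemma}\label{lem existence}
If a mirror $H$ of $W(\gimel)$ misses the origin, then some element of $\cU(\gimel)$ has a pole along $H$.
\end{lemma}

\begin{proof}
Let $1\ne r\in W(\gimel)_H$. Then $r(0)\ne0$. By \eqref{eq bar}, the coefficient of $\overline{\partial_r}\in\cU(\gimel)$ at $\phi_0$ is $|G|^{-1}\sum_gg(\beta)^{-1}$. If $gH=H$, then $g(\beta)=\beta$, since both functions take the same non-zero value at the origin. The remaining summands have no pole along $H$.
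\end{proof}

\begin{theorem}\label{thm shifts}
Let $G\subset GL(V)$ be a finite group and $\gimel\subset V$ a $G$-invariant subgroup.
\begin{enumerate}[$($a$)$]
\item If {\rm(C2)} holds, then $\cR(\gimel)$ consists of those $X\in\cU(\gimel)$ whose poles all lie on $\gimel$-translates of mirrors of $G$.
\item We have $\cU(\gimel)=\cR(\gimel)$ if and only if {\rm(C1)} and {\rm(C2)} hold.
\item If $\gimel$ is finitely generated, then $\cR(\gimel)$ is a rational Galois order. Hence, in this case, $\cU(\gimel)$ is a rational Galois order if and only if {\rm(C1)} and {\rm(C2)} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Step 1: claim} (a). Elements of $\cR(\gimel)$ have poles only on the indicated translates, whether or not (C2) holds. Conversely, if $X\in\cU(\gimel)$ has this property, then $Xe\in\cB(\gimel)$ by Proposition~\ref{prop generation}. By Lemma~\ref{lem products}, it suffices to prove that $\cB(\gimel)e_0\subset\cE(\gimel)$.

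Let $B_1$ be the algebra generated by $\C[V_1]$, $W(\gimel)$ and the $\partial_s$ for the reflections $s\in G$ with active mirror. The idempotent $e_0$ commutes with $B_1$. Each generator of $B_1$ commutes with $\C[V_2]$ or normalizes it. For a reflection $t\in G_0$, for $p\in\C[V_2]$ and for $b\in B_1$, we have
$$
\partial_t\,p\,b\,e_0=\partial_t\,p\,e_0\,b=\partial_t(p)\,b\,e_0 .
$$
Therefore $\cB(\gimel)e_0=\C[V_2]B_1e_0$. It remains to show that $\partial_se_0\in\cE(\gimel)$ for a reflection $s$ with active mirror $H$.

The ideal $\mathfrak a=\{f\in\C[V_1]\mid f\partial_se_0\in\cE(\gimel)\}$ contains $\alpha_H$ and is invariant under translations by $\gimel\cap H$. The latter group contains the vectors $\sum_{g\in G_H}g\xi$, $\xi\in\gimel$. So it spans $H\cap V_1$ and is Zariski dense there. Thus the zero set of $\mathfrak a$ is $H\cap V_1$ or is empty.

Choose $z\in H\cap V_1$ with $G_z=C_H$, and take $f\in\C[V_1]$ from Lemma~\ref{lem cutoff}. By (C2) we have $e_{C_H}=e_{G_H}e_0$. Multiplying \eqref{eq demazure}, with $\beta=\alpha_H$, by $f$ on the left and by $e_0$ on the right, we get $f\in\mathfrak a$. Since $f(z)\ne0$, we conclude that $1\in\mathfrak a$.

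{\it Step 2: the role of} (C1). By Corollary~\ref{cor poles}, elements of $\cU(\gimel)$ have poles only along mirrors of $W(\gimel)$. So (C1) and (C2) imply $\cU(\gimel)=\cR(\gimel)$, by Step 1. If (C1) fails, some mirror of $W(\gimel)$ misses $\gimel$. Lemma~\ref{lem existence} then gives an element of $\cU(\gimel)$ outside $\cR(\gimel)$.

{\it Step 3: necessity of} (C2). Suppose that (C2) fails for $H$, and put $H_1=H\cap V_1$. The group $C_H/G_0$ acts on $V_1$ as a cyclic reflection group with mirror $H_1$, of order $m>m_H$. Put $k=m_H+1\le m$.

Let $\mathcal H$ be the $W(\gimel)$-orbit of $H_1$. Its members are affine hyperplanes in $V_1$, and only finitely many of them pass through any point. For $z\in V_1$, let $p_z\in\C[V_1]$ be the product of the $k$-th powers of the equations of the members through $z$. Set
$$
N=\{F\in\fO^G\mid p_z\text{ divides }F_z|_{V_1}\text{ for every }z\in V_1\}.
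$$
We show that $\cR(\gimel)$ preserves $N$ and that $\cU(\gimel)$ does not.

Let $X=\sum f_\xi\phi_\xi\in\cS(\gimel)$ be a rational generator. A reflection whose mirror contains $V_1$ fixes $\gimel$ pointwise. By Corollary~\ref{cor poles}, the $f_\xi$ have poles only along active mirrors, so they can be restricted to $V_1$. Distinct active mirrors have distinct intersections with $V_1$.

Take $F\in N$ and $z\in H'\in\mathcal H$. Each germ $\phi_\xi(F_{z-\xi})|_{V_1}$ vanishes to order at least $k$ along $H'$. If $0\notin H'$, then the $f_\xi|_{V_1}$ have no pole along $H'$, so $X(F)_z|_{V_1}$ also vanishes to order at least $k$. If $0\in H'$, then $H'=gH_1$ for some $g\in G$, and $X(F)_z|_{V_1}$ vanishes along $H'$ to order at least $k-(m_H-1)>0$. This germ is invariant under $gC_Hg^{-1}$, so the order is in fact at least $m\ge k$. Hence $X(F)\in N$.

Now choose $\xi\in\gimel\setminus H$. The set $H_1+\xi$ spans $V_1$, so it contains a point $z$ with $G_z=G_0$. Take $1\ne s\in G_H$, and put $r=\phi_\xi s\phi_{-\xi}$ and $\beta=\phi_\xi(\alpha_H)$. Write $r(\beta)=\zeta\beta$ and $p_z=\beta^kh$, where $\beta$ does not divide $h$. Since $\zeta^k=\zeta\ne1$ and $r(h)\equiv h$ modulo $\beta$, the polynomial
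$$
\partial_r(p_z)=\beta^{k-1}\big(h-\zeta\, r(h)\big)
$$
is non-zero. It is homogeneous about $z$ of degree $d-1$, where $d=\deg p_z$.

Let $F\in N$ be supported in $Gz$, with $F_z=p_z$. Choose $a\in\C[V_1]$ with $a(z)=1$ and vanishing to order at least $d$ at the other points of $Gz$. For $X=\overline{a\partial_r}\in\cU(\gimel)$ we get
$$
X(F)_z\equiv\frac{|G_0|}{|G|}\,\partial_r(p_z)\pmod{\fm_z^{d}} .
$$
The restriction of this germ to $V_1$ has order $d-1$ at $z$, so it is not divisible by $p_z$. This completes the proof of (b).

{\it Step 4: claim} (c). Apply Lemma~\ref{lem cutoff} to a point of $V_1$ with stabilizer $G_0$. This gives $0\ne f\in\C[V_1]$ with $fe_0\in\Lambda e\fD$. As $\gimel$ is Zariski dense in $V_1$, the $\gimel$-translates of $f$ generate the unit ideal. Since $e_0$ commutes with translations by $\gimel$, there is a finite set $Q\subset\gimel$, containing $0$, such that
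\begin{equation}\label{eq e0}
e_0\in\sum_{\eta\in Q}\Lambda\,\phi_\eta\, e\,\fD\,\phi_{-\eta}.
\end{equation}
Let a finite set $S\ni0$ generate $\gimel$ as a monoid. For $\xi=\xi_1+\dots+\xi_j$ with $\xi_i\in S$, and for $b\in\fD$, we have
$$
eb\phi_\xi e=eb\,\phi_{\xi_1}e_0\,\phi_{\xi_2}e_0\cdots e_0\,\phi_{\xi_j}e .
$$
Substituting \eqref{eq e0}, we express this element through the spaces $e\fD\phi_\theta e$ with $\theta$ in the finite set $S+Q-Q$. Each of these spaces is a finitely generated left $\Gamma$-module. Hence finitely many rational generators generate $\cR(\gimel)$ over $\Gamma$.
\end{proof}

\subsection{The optimal enlargement of the group of shifts}

Let $O_p(G)$ be the largest normal $p$-subgroup of $G$. The product of these subgroups is the Fitting subgroup. Denote by $q(G)$ the product of the primes $p$ for which $O_p(G)$ contains a reflection.

\begin{theorem}\label{thm fitting}
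Let $G$ be a complex reflection group and $n$ a positive integer. The inclusion $\cU(\gimel)\subset\cR(\frac1n\gimel)$ holds for all $\gimel$ if and only if $q(G)$ divides $n$. The same is true if only finitely generated $\gimel$ are allowed. In particular, $\cU(\gimel)$ is a rational Galois order for every finitely generated $\gimel$ if and only if the Fitting subgroup of $G$ contains no reflection.
\end{theorem}

\begin{proof}
{\it Step 1.} By Theorem~\ref{thm shifts}(a), Corollary~\ref{cor poles} and Lemma~\ref{lem existence}, the inclusion holds if and only if every mirror of $W(\gimel)$ meets $\frac1n\gimel$. Every mirror is the mirror of a reflection of prime order. So the condition is that
\begin{equation}\label{eq n}
n(\gimel\cap\ell_s)\subset(1-s)\gimel
\end{equation}
for all reflections $s\in G$ of prime order.

Fix such an $s$, of order $p$, and write $(1-s)v=\alpha(v)u$. Let $A$ be the additive group generated by the numbers
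$$
\alpha(gu)=\tr\big((1-s)g\big),\qquad g\in G.
$$
Numbers of this kind also appear, as cyclic products, in the study of invariant lattices, see \cite{Pop}.

If $n=\alpha(cu)$ with $c\in\Z G$, then $(1-s)c\eta=n\eta$ for all $\eta\in\ell_s$. So \eqref{eq n} holds for every $\gimel$. Conversely, \eqref{eq n} for the finitely generated group $\gimel=\Z G\,u$ gives $n\in A$. Thus we have to determine $A\cap\Z$.

Let $\zeta$ be the non-trivial eigenvalue of $s$. Then $\alpha(s^ju)=\zeta^j(1-\zeta)$, so $A$ contains $(1-\zeta)\Z[\zeta]$, and hence $p$. Therefore $A\cap\Z$ is $\Z$ or $p\Z$. It remains to prove that $1\notin A$ if and only if $s\in O_p(G)$.

{\it Step 2.} The group $A$ lies in the ring of integers $R$ of the cyclotomic field of $|G|$-th roots of unity. Since $1-s$ has rank one,
\begin{equation}\label{eq trace}
\tr\big((1-s)g_1\cdots(1-s)g_j\big)=\alpha(g_1u)\cdots\alpha(g_ju).
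\end{equation}
In particular, $A$ is closed under multiplication.

If $s\in O_p(G)$, then $(1-s)g$ is nilpotent in $\mathbb F_pG$ for every $g\in G$. By \eqref{eq trace}, a power of $\alpha(gu)$ lies in $pR$. So $A$ is contained in the radical of $pR$, and $1\notin A$.

Conversely, suppose that $1\notin A$. Then $A$ is a proper ideal of the ring $\Z+A$. By the lying-over theorem, it is contained in a maximal ideal $\mathfrak p$ of $R$, and $p\in\mathfrak p$. Let $h$ belong to the normal closure of $s$ in $G$. Then $h-1$ lies in the two-sided ideal of $\Z G$ generated by $1-s$. By \eqref{eq trace}, $\tr\big((h-1)^j\big)\in\mathfrak p^j$ for all $j\ge1$.

Let $\lambda$ be an eigenvalue of $h$. By interpolation, $(\lambda-1)^j$ is a linear combination of the traces of $(h-1)^{j+i}$, $0\le i<\dim V$, with coefficients independent of $j$. Hence it tends to zero $\mathfrak p$-adically. So $\lambda\equiv1$ modulo $\mathfrak p$, which forces the order of $\lambda$ to be a power of $p$. Thus the normal closure of $s$ is a $p$-group.

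The last claim of the theorem is the case $n=1$, combined with Theorem~\ref{thm shifts}(c).
\end{proof}

\begin{example}
Let $G$ be a finite Coxeter group. If two simple reflections $s,t$ are joined by an edge with an odd label, then they are conjugate and $st$ has odd order greater than one. Hence $s\notin O_2(G)$. Nodes with no such edge occur only in types $A_1$, $B_n$ and $I_2(m)$ with $m$ even. The normal closure of such a reflection has order $2$, $2^n$ and $m$, respectively.

So $q(G)=2$ if $G$ has a factor of type $A_1$, $B_n$ or $I_2(2^k)$, and $q(G)=1$ otherwise. For Coxeter groups, therefore, it is never necessary to do more than halve the shifts, as in Example~\ref{ex rank one}.
\end{example}

\section{The complex-analytic category}\label{s7}

Let $V$ again be a connected linear algebraic group. We now allow meromorphic coefficients and replace $\Lambda$ and $\Gamma$ by the rings $\Lambda_{\mathsf C}$ and $\Gamma_{\mathsf C}$ of holomorphic and invariant holomorphic functions.

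\begin{proposition}\label{prop analytic}
Let $X$ be a $G$-invariant difference operator with meromorphic coefficients that preserves $\fO^G$. Then $X$ is a finite sum $\sum_j\gamma_jX_j$, where $\gamma_j\in\Gamma_{\mathsf C}$ and the $X_j\in\cU(V)$ have rational coefficients. The supports and the polar divisors of the $X_j$ are contained in those of $X$.
\end{proposition}

\begin{proof}
Let $S$ be the support of $Y=Xe$. The vectors $(w(F))_{w\in S}$, $F\in\Lambda$, generate a submodule of $\Lambda^S$, which has full rank by Dedekind's theorem. Let it be generated by the vectors coming from $F_1,\dots,F_k$. An element $Y'\in L*W$ supported in $S$ belongs to $\cF(V)$ if and only if all $Y'(F_i)$ are regular.

The functions $Y(F_i)$ are holomorphic. By Cramer's rule, the poles of $Y$ are bounded by an algebraic divisor. Let $D$ be the least effective divisor that bounds them. It is algebraic and $G$-invariant. Then $Y$ is a section of the analytification of the kernel of the following map of coherent algebraic sheaves:
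$$
\cO(D)^S\longrightarrow\big(\cO(D)/\cO\big)^k,\qquad Y'\mapsto\big(Y'(F_i)\big)_i .
$$
Analytification is exact and $V$ is Stein. By Cartan's Theorem~B, we get $Y=\sum_j\gamma_jY_j$, where $\gamma_j\in\Lambda_{\mathsf C}$ and the $Y_j\in\cF(V)$ are algebraic sections of this kernel. The same theorem on $V/G$ gives $\Lambda_{\mathsf C}=\Gamma_{\mathsf C}\Lambda$. So we may assume that $\gamma_j\in\Gamma_{\mathsf C}$. Now $X=\sum_j\gamma_j\overline{Y_j}$.
\end{proof}

\begin{corollary}
Theorems~\ref{thm structure}, \ref{thm support}, \ref{thm coxeter}, \ref{thm shifts} and~\ref{thm fitting} also hold for meromorphic coefficients, with $\Gamma_{\mathsf C}$ in place of $\Gamma$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop analytic} reduces Corollary~\ref{cor poles} and all the positive statements to the algebraic case. It also shows that every analytic rational generator is a $\Gamma_{\mathsf C}$-linear combination of algebraic ones with no new shifts. The counterexamples were detected by the location of their poles or by invariant subspaces of $\fO^G$. These arguments apply without change.
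\end{proof}

The setup of \cite{MV} also includes compact complex tori. The Structure Theorem does not extend to that generality.

\begin{example}\label{ex elliptic}
Let $E$ be an elliptic curve, and let $G=\{1,\sigma\}$ permute the factors of $V=E\times E$. The only mirror of $G$ is the diagonal. A function with at most a simple pole there, and no other poles, is constant on each copy of $E$, and hence constant. So all elements of $\cR(V)$ have constant coefficients.

Let $\mathsf z$ be the Weierstrass zeta function of $E$. Take generic $t_i\in\C$, where $i\in\Z/3\Z$, and put $\xi_i=(t_i,-t_i)$ and $u=x_1-x_2$. The operator
$$
Y=\sum_i\big(\mathsf z(u-t_i-t_{i+1})-\mathsf z(u-t_i-t_{i-1})\big)\phi_{\xi_i}
$$
has meromorphic coefficients on $V$. Along the divisor $u=t_i+t_{i+1}$, the coefficients at $\xi_i$ and $\xi_{i+1}$ have simple poles with opposite residues. On this divisor, $\sigma$ interchanges $x-\xi_i$ and $x-\xi_{i+1}$. So the poles cancel on invariant germs, and $Y(\fO^G)\subset\fO$. Thus $Y+\sigma Y\sigma^{-1}$ belongs to $\cU(V)$ but not to $\cR(V)$.
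\end{example}

\end{document}
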